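\documentclass[11pt,a4paper,DIV=14]{scrartcl}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\title{The spectrum of the Grushin cylinder from one solution of the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Boscain, Prandi and Seri on the spectrum of the Laplace-Beltrami operator of the Grushin cylinder, for every Aharonov-Bohm flux. Each Fourier component is diagonalised by computing the inner products of one Gaussian solution of the heat equation. The same computation gives the eigenvalues, the absolutely continuous spectrum and the essential self-adjointness.

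On the Grushin sphere the corresponding theorem follows from a two-term identity between exponentials. In both cases we recover the Weyl's law of order $E\log E$, with a corrected second term for the cylinder.
\end{abstract}

\section{Introduction}

Two vector fields on a surface, declared orthonormal, define a Riemannian metric wherever they are independent. If they become collinear on a set $\cZ$, but still span the tangent space together with their Lie brackets, the resulting geometry is called almost-Riemannian. Its area form blows up along $\cZ$. Boscain and Laurent \cite{BL} proved that, for a large class of such structures, the Laplace-Beltrami operator is essentially self-adjoint on the complement of $\cZ$.

Boscain, Prandi and Seri \cite{BPS} computed the spectrum in the two basic examples, the Grushin cylinder and the Grushin sphere. On the cylinder it is the half-line $[0,\infty)$, with embedded eigenvalues, and it becomes discrete under any non-integer Aharonov-Bohm flux. In both examples the number of eigenvalues below $E$ grows like $E\log E$. Weyl's laws for wider classes of singular metrics were later obtained in \cite{CPR,CDHT}.

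The proof in \cite{BPS} for the cylinder has three separate ingredients. Self-adjointness comes from \cite{BL}. The eigenvalues come from the asymptotics of Whittaker functions. The continuous spectrum comes from the theory of the inverse-square potential. One may instead conjugate each Fourier component by $x^2$, which turns it into the radial part of $-\Delta_{\bR^4}+a^2|x|^2$. One then quotes a self-adjointness criterion, the Laguerre expansion for $a>0$, and the Plancherel theorem for the Hankel transform for $a=0$. These results are collected in \cite[Section 2]{St}; see \cite{DL} for a treatment through resolvent kernels. On this route the three ingredients remain, inside the quoted theorems.

In this paper one elementary integral replaces all three. We write down a solution $u_t$ of the heat equation and observe that
\[
  \langle u_t,u_r\rangle=\int e^{-(t+r)\lambda}\,d\mu(\lambda)
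\]
for an explicit measure $\mu$. The map $u_t\mapsto e^{-t\lambda}$ is then unitary and turns the operator into multiplication by $\lambda$. The argument is the same whether $\mu$ is atomic or absolutely continuous. Beyond basic Hilbert space theory it uses only the Weierstrass approximation theorem. Special functions enter at the end, to give the eigenfunctions their usual names.

The devices involved are classical. Our $u_t$ is a multiple of $x^2$ times Mehler's kernel on $\bR^4$ with pole at the origin. For $a>0$ it is the generating function of the Laguerre functions, and the closest precedent for our argument is the proof of their completeness by means of this function in \cite[Ch.~II, \S9]{CH}. Building a unitary map from a generating family is the idea behind Bargmann's transform \cite{Ba}. For $a=0$, states with analogous power-law inner products appear in conformal quantum mechanics \cite{AFF,CJPS}. On the sphere we use a triangular action of the kind familiar from the classical orthogonal polynomials \cite{Bo}. What we add is the observation that the inner products of $u_t$ settle the whole spectral problem on the cylinder, including the operator domain and the continuous spectrum.

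\vspace{1em}
\textbf{Structure of the paper.}
The statements are in Section~\ref{sec:results}. They are proved in Section~\ref{sec:cyl} for the cylinder and in Section~\ref{sec:sph} for the sphere. The two main theorems of each case differ only by a flux, so we prove them together.

\vspace{1em}
\textbf{Notation.}
We write $\bN=\{1,2,\dots\}$ and $\bN_0=\bN\cup\{0\}$. The digamma function is $\Psi$, and $\gamma=-\Psi(1)$ is Euler's constant. The number of eigenvalues not exceeding $E$, counted with multiplicity and including the embedded ones, is $N(E)$.

\section{Setting and main results}\label{sec:results}

Both structures have an orthonormal frame $\pa_x$, $f(x)\pa_\theta$, with $\theta\in\bS^1=\bR/2\pi\bZ$, and singular set $\cZ=\{x=0\}$. As in \cite{BPS}, we work on one side of $\cZ$; see Table~\ref{tab}. On the sphere $x$ is the latitude, and the metric is smooth at the pole $x=\pi/2$. The area form and the Laplace-Beltrami operator with vector potential $-ib\,d\theta$, $b\in\bR$, are
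\begin{equation}\label{eq:lapl}
  d\omega=\frac{dx\,d\theta}{f(x)},\qquad
  \Delta^b=\pa_x^2-\frac{f'(x)}{f(x)}\,\pa_x+f(x)^2(\pa_\theta-ib)^2 .
\end{equation}
We set $\Delta=\Delta^0$. An essentially self-adjoint operator is identified with its closure.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|}
\hline
 & Grushin cylinder & Grushin sphere\\ \hline\hline
Region & $M_+=\{x>0\}$ & $S_+=\{0<x\le\pi/2\}$\\ \hline
$f(x)$ & $x$ & $\tan x$\\ \hline
$y=\int_0^x f$ & $x^2/2$ & $-\log\cos x$\\ \hline
$\rho(y)=f(x)^2$ & $2y$ & $e^{2y}-1$\\ \hline
\end{tabular}
\caption{\small The two structures, and the coordinate $y$ used in the proofs.}
\label{tab}
\end{table}

\subsection{Spectra without magnetic flux}

\begin{theorem}[Grushin cylinder case]\label{thm:cyl}
The operator $-\Delta$ on $C_c^\infty(M_+)$ is essentially self-adjoint in $L^2(M_+,d\omega)$. Its spectrum and its absolutely continuous spectrum both equal $[0,\infty)$, and there is no singular continuous spectrum. The embedded eigenvalues, and an orthogonal basis of the pure point subspace, are
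\[
  \lambda_{n,k}=4n|k|,\qquad
  \psi_{n,k}=e^{ik\theta}\,W_{n,\frac12}(|k|x^2),\qquad n\in\bN,\ k\in\bZ\setminus\{0\},
\]
where $W$ denotes the Whittaker function.
\end{theorem}

\begin{corollary}[Grushin cylinder case]\label{cor:cyl}
As $E\to\infty$,
\[
  N(E)=\frac E2\log E+(2\gamma-1-2\log2)\frac E2+O(\sqrt E).
\]
\end{corollary}

For the sphere, let $F$ be the Gauss hypergeometric function. For $a\ge0$ and $n\in\bN$, put
\begin{equation}\label{eq:pn}
  p_{n,a}(x)=(\cos x)^a\,F(-n,\,n+a;\,1+a;\,\cos^2x).
\end{equation}

\begin{theorem}[Grushin sphere case]\label{thm:sph}
The operator $-\Delta$ on $C_c^\infty(S_+)$ is essentially self-adjoint in $L^2(S_+,d\omega)$, with discrete spectrum. The functions $e^{ik\theta}p_{n,|k|}(x)$, $n\in\bN$, $k\in\bZ$, are an orthogonal basis of eigenfunctions, with eigenvalues $4n(n+|k|)$.
\end{theorem}

\begin{corollary}[Grushin sphere case]\label{cor:sph}
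As $E\to\infty$,
\[
  N(E)=\frac E4\log E+\Big(\gamma-\log2-\frac12\Big)\frac E2+O(\sqrt E).
\]
\end{corollary}

\subsection{Spectra with an Aharonov-Bohm flux}

\begin{theorem}[Grushin cylinder case]\label{thm:cyl-ab}
For every $b\in\bR$, the operator $-\Delta^b$ on $C_c^\infty(M_+)$ is essentially self-adjoint in $L^2(M_+,d\omega)$. Its eigenvalues, and an orthogonal basis of its pure point subspace, are
\[
  \lambda^b_{n,k}=4n|k-b|,\qquad
  \psi^b_{n,k}=e^{ik\theta}\,W_{n,\frac12}(|k-b|x^2),\qquad n\in\bN,\ k\in\bZ\setminus\{b\}.
\]
If $b\notin\bZ$, these functions are complete and the spectrum is discrete. If $b\in\bZ$, their orthogonal complement is the Fourier component $k=b$, on which the spectrum is $[0,\infty)$ and is purely absolutely continuous.
\end{theorem}

\begin{corollary}\label{cor:cyl-ab}
For $b\in\bZ$ the formula of Corollary~\ref{cor:cyl} is unchanged. If $\beta=\operatorname{dist}(b,\bZ)>0$, then, uniformly in $b$,
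\[
  N(E)=\frac E2\log E+\Big(\gamma-1-2\log2-\frac{\Psi(\beta)+\Psi(1-\beta)}2\Big)\frac E2+O(\sqrt E).
\]
\end{corollary}

On the sphere a flux requires removing the pole. We call the punctured hemisphere $S_+^\circ$ and impose Dirichlet conditions, as in \cite{BPS}. That is, we take the Friedrichs extension of $-\Delta^b$ from $C_c^\infty(S_+^\circ)$.

\begin{theorem}[Grushin sphere case]\label{thm:sph-ab}
For every $b\in\bR$, this operator has discrete spectrum. The functions $e^{ik\theta}p_{n,|k-b|}(x)$, $n\in\bN$, $k\in\bZ$, are an orthogonal basis of eigenfunctions, with eigenvalues $4n(n+|k-b|)$. The formula of Corollary~\ref{cor:sph} holds uniformly in $b$.
\end{theorem}

\begin{remark}
The four theorems are Theorems 2.1, 2.3, 2.5 and 2.10 of \cite{BPS}, with the same spectra. Some formulas printed in the arXiv version of that paper need the following corrections, which we have made.
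\begin{itemize}
\item The cylinder eigenfunctions appear there with an extra factor $1/x$. For $n=k=1$ and $b=0$, substitution shows that $e^{i\theta}x^2e^{-x^2/2}$ is an eigenfunction and $e^{i\theta}xe^{-x^2/2}$ is not.
\item In the sphere eigenfunctions, $n+1$ should read $n$, and $k-b$ should read $|k-b|$ outside the phase factors. The second term of \cite[Corollary 2.11]{BPS} lacks a factor $1/2$.
\item The Weyl's laws for the cylinder have there a different second term and a remainder $O(1)$, because integer parts are dropped in the count. Such a remainder is impossible for $b=0$: at $E=4m$ the function $N$ jumps by twice the number of divisors of $m$.
\end{itemize}
\end{remark}

\section{Proofs for the Grushin cylinder}\label{sec:cyl}

We begin with two preliminaries that serve for the sphere as well. In the coordinate $y\in(0,\infty)$ of Table~\ref{tab} we have $\pa_x=f\pa_y$, so \eqref{eq:lapl} becomes
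\[
  d\omega=\frac{dy\,d\theta}{\rho},\qquad \Delta^b=\rho\,\big(\pa_y^2+(\pa_\theta-ib)^2\big).
\]
Thus $L^2(d\omega)=\bigoplus_{k\in\bZ}e^{ik\theta}\cH$, where $\cH=L^2((0,\infty),dy/\rho)$. On the $k$-th summand $-\Delta^b$ acts as
\[
  H_a=\rho(y)\,(a^2-\pa_y^2),\qquad a=|k-b|.
\]
This operator is symmetric on $C_c^\infty(0,\infty)$, and $\overline{H_a}$ denotes its closure.

All our density statements follow from one fact about finite complex measures $\nu$ on $(0,\infty)$:
\begin{equation}\label{eq:W}
  \int e^{-2jy}\,d\nu(y)=0\ \text{ for all } j\in\bN_0\quad\Longrightarrow\quad \nu=0 .
\end{equation}
Indeed, by the Weierstrass theorem, polynomials in $e^{-2y}$ approximate uniformly every compactly supported continuous function on $(0,\infty)$.

\subsection{Diagonalisation of the Fourier components}

Here $\rho=2y$. Define measures on $(0,\infty)$ by
\[
  \mu_a=2a^2\sum_{n\ge1}n\,\delta_{4an}\quad(a>0),\qquad d\mu_0=\frac{\lambda\,d\lambda}8 .
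\]

\begin{proposition}\label{prop}
For every $a\ge0$, the operator $\overline{H_a}$ is unitarily equivalent to the self-adjoint operator $\Lambda$ of multiplication by $\lambda$ in $L^2(\mu_a)$. For $a>0$, the eigenspace of $4an$ is spanned by $W_{n,\frac12}(2ay)$.
\end{proposition}

\begin{proof}
\textit{Step 1: a solution of the heat equation.}
For $t>0$ let
\[
  u_t(y)=\frac{y\,e^{-s(t)y}}{S(t)^2},\qquad S(t)=\frac{\sinh 2at}{a},\qquad s(t)=a\coth 2at,
\]
with $S(t)=2t$ and $s(t)=1/(2t)$ if $a=0$. Since $S'=2sS$ and $s'=2(a^2-s^2)$,
\begin{equation}\label{eq:heat}
  H_au_t=\big(4s+2(a^2-s^2)y\big)u_t=-\pa_tu_t .
\end{equation}
The addition formula for $\sinh$ reads $S(t)S(r)\big(s(t)+s(r)\big)=S(t+r)$. Hence
\begin{equation}\label{eq:gram}
  \langle u_t,u_r\rangle
  =\frac{\int_0^\infty y\,e^{-(s(t)+s(r))y}\,dy}{2S(t)^2S(r)^2}
  =\frac1{2S(t+r)^2}
  =\int e^{-(t+r)\lambda}\,d\mu_a(\lambda).
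\end{equation}
For $a>0$ the last equality is $1/(4\sinh^2\tau)=\sum_{n\ge1}ne^{-2n\tau}$. For $a=0$ it is $1/\tau^2=\int_0^\infty\lambda e^{-\tau\lambda}d\lambda$.

\smallskip
\textit{Step 2: the unitary map.}
The $u_t$ span a dense subspace of $\cH$. Indeed, $s(t)$ takes every value in $(a,\infty)$, so if $g$ is orthogonal to all $u_t$, then \eqref{eq:W} applies to $g(y)e^{-(a+1)y}dy$.

The functions $e^{-t\lambda}$ span a core of $\Lambda$, and so a dense subspace of $L^2(\mu_a)$. Indeed, if $g\in D(\Lambda)$ is orthogonal to all of them in the graph inner product, then \eqref{eq:W} applies to $(1+\lambda^2)g(\lambda)e^{-\lambda}d\mu_a$. Both measures are finite by the Cauchy-Schwarz inequality.

By \eqref{eq:gram} the two families have the same inner products. So there is a unitary $U:\cH\to L^2(\mu_a)$ with $Uu_t=e^{-t\lambda}$. Differentiating \eqref{eq:gram} in $t$ under the integral signs and using \eqref{eq:heat}, we get $\langle H_au_t,u_r\rangle=\int\lambda e^{-t\lambda}e^{-r\lambda}d\mu_a$ for all $r>0$. That is,
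\begin{equation}\label{eq:inter}
  UH_au_t=\Lambda Uu_t .
\end{equation}

\smallskip
\textit{Step 3: the domain.}
Fix a smooth $\eta:\bR\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For $0<\eps<1/2$ put $\eta_\eps(y)=\eta(y/\eps)-\eta(\eps y)$. For $u=u_t$,
\begin{equation}\label{eq:cut}
  H_a(\eta_\eps u)-\eta_\eps H_au=-\rho\,(2\eta_\eps'u'+\eta_\eps''u).
\end{equation}
The functions $y\eta_\eps'$, $y^2\eta_\eps''$, $u'$ and $u/y$ are bounded uniformly in $\eps$, hence so is the right-hand side. It is supported in $I_\eps=[\eps,2\eps]\cup[1/\eps,2/\eps]$, whose $dy/\rho$-measure is $\log2$. Its inner product with any $g\in\cH$ is therefore $O(\|\mathbf 1_{I_\eps}g\|)$, which tends to $0$ with $\eps$. So $(\eta_\eps u,H_a(\eta_\eps u))\to(u,H_au)$ weakly. The graph of $\overline{H_a}$ is a closed subspace, hence weakly closed, and it follows that it contains $(u_t,H_au_t)$.

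By \eqref{eq:inter}, the closed symmetric operator $U\overline{H_a}U^{-1}$ now agrees with $\Lambda$ on a core of $\Lambda$. It thus extends $\Lambda$. A self-adjoint operator has no proper symmetric extension, so $U\overline{H_a}U^{-1}=\Lambda$.

\smallskip
\textit{Step 4: the eigenfunctions.}
Let $a>0$, $q=e^{-4at}$ and $z=2ay$. The eigenspace of $4an$ is spanned by $g_n=U^{-1}\mathbf 1_{\{4an\}}$, and $Uu_t=e^{-t\lambda}$ says that $u_t=\sum_{n\ge1}q^ng_n$ in $\cH$. On the other hand, pointwise,
\[
  u_t=2a\,ze^{-z/2}\,\frac{q}{(1-q)^2}\exp\Big(-\frac{zq}{1-q}\Big)
     =2a\,ze^{-z/2}\sum_{n\ge1}L^1_{n-1}(z)\,q^n ,
\]
by the generating function that defines the Laguerre polynomials \cite[18.12.13]{NIST}. The coefficients of the two series agree, by induction on $n$: compare the limit in $\cH$ and the pointwise limit of $q^{-n}(u_t-\sum_{j<n}q^jg_j)$ as $q\to0$. So $g_n$ is a nonzero multiple of
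\[
  (-1)^{n-1}(n-1)!\;ze^{-z/2}L^1_{n-1}(z),
\]
which is $W_{n,\frac12}(z)$ in Whittaker's notation \cite[13.18.17]{NIST}.
\end{proof}

\subsection{Aharonov-Bohm effect and Weyl's law}

\begin{proof}[Proof of Theorems~\ref{thm:cyl} and~\ref{thm:cyl-ab}]
The closure of $-\Delta^b$ is symmetric and extends $\bigoplus_k\overline{H_{|k-b|}}$. The latter is self-adjoint by Proposition~\ref{prop}, so the two coincide. Each summand with $k\ne b$ has the stated eigenbasis, since $2ay=|k-b|x^2$, and only finitely many $\lambda^b_{n,k}$ lie below any given $E$. A summand with $k=b$ exists exactly when $b\in\bZ$. It is multiplication by $\lambda$ in $L^2((0,\infty),\lambda\,d\lambda/8)$, which is purely absolutely continuous with spectrum $[0,\infty)$.
\end{proof}

\begin{remark}
The measure $\mu_a$ is the Riemann sum of mesh $4a$ for $\mu_0$. This accounts for the accumulation of eigenvalues into continuous spectrum as $b\to k$, which is studied in \cite{BPS}.
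\end{remark}

\begin{proof}[Proof of Corollaries~\ref{cor:cyl} and~\ref{cor:cyl-ab}]
For $c\in(0,1]$, let $D_c(X)$ count the pairs $(n,j)\in\bN\times\bN_0$ with $n(j+c)\le X$. Then $N(E)=2D_1(E/4)$ if $b\in\bZ$, and $N(E)=D_\beta(E/4)+D_{1-\beta}(E/4)$ otherwise.

We use Dirichlet's hyperbola method with $R=\sqrt X\ge1$. Every counted pair has $n\le R$ or $j+c\le R$, and $X+O(R)$ pairs have both. From $\Psi(w+1)-\Psi(w)=1/w$ and $\Psi(w)=\log w+O(1/w)$ we get $\sum_{j+c\le R}(j+c)^{-1}=\log R-\Psi(c)+O(1/R)$. Hence, uniformly in $c$,
\[
  D_c(X)=\sum_{n\le R}\frac Xn+\sum_{j+c\le R}\frac X{j+c}-X+O(R)
  =X\log X+\big(\gamma-1-\Psi(c)\big)X+O(\sqrt X).
\]
Taking $X=E/4$ gives both formulas.
\end{proof}

\section{Proofs for the Grushin sphere}\label{sec:sph}

Now $\rho=e^{2y}-1$ and $\cos x=e^{-y}$. Fix $a\ge0$. For $n\in\bN_0$ put
\[
  \lambda_n=(a+2n)^2-a^2=4n(n+a),\qquad e_n=\rho\,e^{-(a+2n)y}=\sin^2x\,(\cos x)^{a+2n-2}.
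\]
For $n\ge1$ we have $e_n\in\cH$. Applying $H_a$ to $e_n=e^{-(a+2n-2)y}-e^{-(a+2n)y}$ gives
\begin{equation}\label{eq:bidiag}
  H_ae_n=\lambda_ne_n-\lambda_{n-1}e_{n-1},\qquad n\ge1,
\end{equation}
where $e_0$ does not actually occur, because $\lambda_0=0$.

\begin{proof}[Proof of Theorems~\ref{thm:sph} and~\ref{thm:sph-ab} and of Corollary~\ref{cor:sph}]
\textit{Eigenfunctions.}
Fix $n\in\bN$ and define
\[
  c_1=1,\qquad \frac{c_{j+1}}{c_j}=1-\frac{\lambda_n}{\lambda_j}=\frac{(j-n)(j+n+a)}{j(j+a)},\qquad 1\le j\le n .
\]
Then $c_n\ne0$ and $c_{n+1}=0$. By \eqref{eq:bidiag}, the function $p=\sum_{j=1}^nc_je_j$ satisfies $H_ap=\lambda_np$. The ratios above are those of a hypergeometric series, so
\[
  p=\sin^2x\,(\cos x)^aF(1-n,\,n+a+1;\,1+a;\,\cos^2x)=p_{n,a}.
\]
The last step is Euler's identity $F(A,B;C;w)=(1-w)^{C-A-B}F(C-A,C-B;C;w)$, see \cite[15.8.1]{NIST}.

Since $c_n\neq0$ for each $n$, the $p_{n,a}$ have the same span as the $e_n$, $n\ge1$. This span is dense in $\cH$: if $g$ is orthogonal to all $e_{j+1}=e^{-2jy}e_1$, then \eqref{eq:W} applies to $g\,e_1\,dy/\rho$. Hence the functions $\psi_{n,k}=e^{ik\theta}p_{n,|k-b|}$ span a dense subspace of $L^2(d\omega)$. It remains to show that they belong to the operator domains. They are then orthogonal, because any two of them differ in $k$ or in the eigenvalue.

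\smallskip
\textit{The domain on $S_+^\circ$.}
The Friedrichs domain consists of the elements $\psi$ of the form closure of $C_c^\infty(S_+^\circ)$ such that $\Delta^b\psi\in L^2(d\omega)$. On $e^{ik\theta}u$ the form equals $2\pi\int(|u'|^2+a^2|u|^2)\,dy$, and this is finite for $u=p$. Since $|p|\le C\min(y,1)$, the cutoffs of Section~\ref{sec:cyl} satisfy $\int|\eta_\eps'p|^2dy=O(\eps)$. By dominated convergence for the other terms, $\eta_\eps\psi_{n,k}\to\psi_{n,k}$ in the form norm, as required.

\smallskip
\textit{The domain on $S_+$, for $b=0$.}
Here $\psi_{n,k}$ is a polynomial in $e^{\pm i\theta}\cos x$, so it is smooth at the pole, and $\eta(y/\eps)\psi_{n,k}\in C_c^\infty(S_+)$. As $\rho\sim2y$ for $y\to0$, the error \eqref{eq:cut} for this cutoff tends weakly to $0$, exactly as in Step 3 above. So the closure of $-\Delta$ has an orthogonal basis of eigenfunctions. Being closed and symmetric, it is self-adjoint.

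\smallskip
\textit{Counting.}
The inequality $4n(n+|k-b|)\le E$ forces $n\le\sqrt E/2$. For each such $n$ it has $E/(2n)-2n+O(1)$ solutions $k$, uniformly in $b$. The spectrum is therefore discrete, and summing over $n$ gives
\[
  N(E)=\frac E2\Big(\log\frac{\sqrt E}2+\gamma\Big)-\frac E4+O(\sqrt E).\qedhere
\]
\end{proof}

\end{document}
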